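# Optimal Query Complexity of Parameter Initialization for Quantum Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

Learned optimizers for the Quantum Approximate Optimization Algorithm (QAOA) aim to find good angles from few energy evaluations, but they carry no global guarantee. Known methods with such a guarantee use a number of evaluations that is polynomial in the size or degree of the graph. We determine the worst-case number of evaluations for single-layer QAOA on unweighted Max-Cut. For graphs of maximum degree $\Delta$, reaching the globally optimal expected cut fraction within $\varepsilon$, from estimates of accuracy $\varepsilon/24$, takes

$$\Theta\big(\ell\,\log(1+\Delta/\ell)\big),\qquad \ell=\log_2(1/\varepsilon),$$

evaluations. An explicit protocol attains this bound without training or adaptivity. The matching lower bound applies to every optimizer driven by energy estimates, including classical and quantum sequence models. At every fixed depth $p\ge2$, by contrast, $\Omega(\sqrt\Delta)$ evaluations are necessary at constant accuracy, even on forests. All results are analytical.

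## I. Introduction

Many problems in scheduling, network design and statistical physics reduce to finding a large cut in a graph. QAOA [1] approaches such problems with a shallow circuit whose angles are tuned by an outer loop. Every step of that loop needs new measurements, so the number of energy evaluations is a central cost.

Meta-learning tries to lower this cost by training the outer loop [2]. Lin, Hsu and Chen [3] trained a quantum-kernel LSTM (QK-LSTM) for single-layer Max-Cut. On random graphs with 10 to 13 vertices, they report convergence in 35 to 48 iterations and the transfer of one fixed pair of angles. Later work uses graph conditioning [4], transformers [5] and learned trust regions [6]. The evidence for these methods is numerical or rests on local assumptions.

The strongest global guarantees we know come from Fourier reconstruction of the landscape [7]. Vijendran et al. [8] determine the Nyquist rate at depth one, which gives a grid of order $\Delta$ points for unweighted graphs. Sakos et al. [9] optimize globally at any fixed depth with polynomially many evaluations in the number of qubits. Oracle lower bounds are known for other variational problems [10], [11].

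In this work, we reduce the dependence on $\Delta$ at depth one from linear to logarithmic. We prove that the resulting count is optimal jointly in the degree and the accuracy, and that no logarithmic count is possible at any larger depth.

Section II defines the model and Section III gives the protocol. Section IV states and proves the results, and Sections V and VI discuss their scope.

## II. Query Model

### A. Sequence Models as Query Algorithms

Let $G$ be a simple graph with $n$ vertices, $m\ge1$ edges and maximum degree at most $\Delta$, where $\Delta\ge2$. Let $f_G(\theta)\in[0,1]$ be the expected fraction of edges cut by depth-$p$ QAOA with angles $\theta$.

A *query with tolerance* $\tau$ submits $\theta$ and receives any number within $\tau$ of $f_G(\theta)$. This is the convention of statistical-query learning [12], [11]. An *optimizer* knows $n,m,\Delta,\varepsilon,\tau$, makes at most $Q$ queries, and outputs $\hat\theta$. It may be adaptive, randomized and computationally unbounded. This covers every update rule $(h_t,\theta_t,y_t)\mapsto(h_{t+1},\theta_{t+1})$ of the kind used in [2], [3], however it was trained.

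Call $\hat\theta$ *$\varepsilon$-optimal* if $f_G(\hat\theta)\ge\max f_G-\varepsilon$. The maximum cut has at least $m/2$ edges, so the approximation ratio is then within $2\varepsilon$ of the best possible at that depth.

Let $Q_p(\Delta,\varepsilon,\tau)$ be the least $Q$ for which some optimizer returns $\varepsilon$-optimal angles with probability at least $2/3$, for every graph and all valid answers.

### B. Mixtures and Hidden Optima

The landscape of a disjoint union is the average of the landscapes of its parts, weighted by edge count. Given graphs $G_i$ with $m_i$ edges and probabilities $w_i$, take $\lfloor w_im/m_i\rfloor$ copies of each $G_i$. Pad with disjoint edges to $m$ edges, and with isolated vertices to $2m$ vertices. The resulting landscape is uniformly within $\sum_i m_i/m$ of $\sum_iw_if_{G_i}$. We call this graph a *mixture*. Its size does not reveal the weights.

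The following adversary argument is standard.

**Lemma 1.** Let $G$ be a random graph with fixed $n$ and $m$, and let $f_0$ be any function of the angles. Suppose that

- (a) for each $\theta$, $\Pr[\,|f_G(\theta)-f_0(\theta)|>\tau\,]\le\zeta$;
- (b) $\max f_G>\sup f_0+\tau+\varepsilon$ with probability at least $5/6$.

Then every successful optimizer has $Q+1\ge1/(2\zeta)$.

*Proof.* Answer $f_0(\theta)$ whenever that is valid, and $f_G(\theta)$ otherwise. Fix the optimizer's randomness and run it against $f_0$. This determines at most $Q+1$ points, including the output. With probability at least $1-(Q+1)\zeta$, we have $|f_G-f_0|\le\tau$ at all of them. The run on $G$ is then identical, and it fails whenever the inequality in (b) holds. Hence $2/3\le(Q+1)\zeta+1/6$. ∎

## III. Method

### A. QAOA for Max-Cut

Put $C=\sum_{uv\in E}(I-Z_uZ_v)/2$ and $B=\sum_vX_v$. Then

$$|\psi\rangle=e^{-i\beta_pB}e^{-i\gamma_pC}\cdots e^{-i\beta_1B}e^{-i\gamma_1C}|+\rangle^{\otimes n},\qquad f_G=\langle\psi|C|\psi\rangle/m .$$

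Suppose an edge $uv$ lies in $\lambda$ triangles and its endpoints have degrees $d_u,d_v$. Put $s=d_u+d_v-2-2\lambda\ge0$. Wang, Hadfield, Jiang and Rieffel [13] showed that for $p=1$ this edge is cut with probability

$$\tfrac12+\tfrac14\sin4\beta\,\sin\gamma\,(\cos^{d_u-1}\gamma+\cos^{d_v-1}\gamma)-\tfrac14\sin^22\beta\,\cos^s\gamma\,(1-\cos^\lambda2\gamma).\tag{1}$$

By periodicity and the symmetry $(\gamma,\beta)\mapsto(-\gamma,-\beta)$, we may take $\gamma\in[0,\pi]$ at depth one. With $g_\pm(\gamma)=f_G(\gamma,\pm\pi/8)-\frac12$, formula (1) gives

$$f_G=\tfrac12+g_+\big(\sin^22\beta+\tfrac12\sin4\beta\big)+g_-\big(\sin^22\beta-\tfrac12\sin4\beta\big).\tag{2}$$

The absolute values of the two coefficients sum to at most 2.

### B. Stable Reconstruction

Let $F_r(\phi)=\sum_{|j|<r}(1-|j|/r)e^{ij\phi}\ge0$ be the Fejér kernel. Given samples $y_j$ of a $2\pi$-periodic function at the $3r$ points $\phi_j=2\pi j/(3r)$, form the discrete de la Vallée Poussin mean

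$$(Vy)(\phi)=\frac1{3r}\sum_jy_j\,(2F_{2r}-F_r)(\phi-\phi_j).$$

The kernel has degree below $2r$, and its Fourier coefficients equal 1 up to degree $r$. So $V$ reproduces trigonometric polynomials of degree $r$. Each Fejér kernel has discrete mean 1, so $\|Vy\|_\infty\le3\|y\|_\infty$.

Consequently, if the function is uniformly within $e_r$ of such a polynomial and the samples have tolerance $\tau$, the reconstruction error is at most

$$3\tau+4e_r.\tag{3}$$

On an interval $[c-h,c+h]$ we substitute $\gamma=c+h\cos\phi$. Then (3) holds with $e_r$ the error of approximation by algebraic polynomials of degree $r$.

### C. Optimization Protocol

Let $\ell=\log_2(1/\varepsilon)$. The protocol uses Chebyshev approximation on dyadic intervals, a device from fast Laplace transforms [14].

*1) Phase I (sampling).* If $\Delta\le\ell$, sample $g_\pm$ on the whole circle with $r=2\Delta$. Otherwise set

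$$r=\lceil4\ell/3\rceil+6,\qquad J=\lceil\log_4(\Delta/\ell)\rceil,\qquad h_j=2^{-j}\pi/4 .$$

Split $[0,\pi]$ into four quarters. Parametrize each by the distance $t\in[0,\pi/4]$ to the nearest multiple of $\pi/2$. Divide each quarter into the intervals $[h_j,2h_j]$ for $1\le j\le J$ and the interval $[0,h_J]$. On every interval, sample $g_\pm$ at the $3r$ nodes of Section III-B.

*2) Phase II (classical maximization).* Reconstruct $g_\pm$ with $V$, insert the results in (2), and output a maximizer. This needs no further queries. As in [8], $\beta$ can be eliminated in closed form.

## IV. Results

### A. A Global Guarantee at Depth One

**Theorem 1.** Let $p=1$, $\varepsilon\le1/2$ and $\tau\le\varepsilon/24$. For every graph of maximum degree at most $\Delta$, the protocol reconstructs $f_G$ uniformly within $\varepsilon/2$ and returns $\varepsilon$-optimal angles. It makes at most $12\Delta$ queries if $\Delta\le\ell$, and at most $24r(J+1)$ otherwise. Both counts are $O(\ell\log(1+\Delta/\ell))$.

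*Proof.* It suffices to show $e_r\le\varepsilon/32$. Then (3) bounds the error in $g_\pm$ by $\varepsilon/4$, and (2) bounds the error in $f_G$ by $\varepsilon/2$.

By (1), $g_\pm$ are trigonometric polynomials of degree at most $2\Delta$. So $e_r=0$ when $\Delta\le\ell$.

For $\Delta>\ell$ we use Bernstein's theorem [15, Thm. 8.2] with parameter 2. If an entire function is bounded by $M$ on the ellipse with foci $\pm1$ and semiaxes $5/4$ and $3/4$, then $e_r\le2M\,2^{-r}$ on $[-1,1]$.

On the rescaled ellipse of $[h,2h]$, where $h\le\pi/8$, a point $t=x+iy$ has $7h/8\le x\le17h/8$ and $|y|\le3h/8$. Hence $\sinh2|y|\le h\le\sin2x$, and

$$|\cos2\gamma|^2=1-\sin^22x+\sinh^22y\le1 .$$

The half-angle identities give $|\cos\gamma|,|\sin\gamma|\le1$. By (1), $|g_\pm|\le1$ on this ellipse, whatever the degrees are.

On the ellipse of $[0,h_J]$ we have $|\operatorname{Im}\gamma|\le y_0=3h_J/8$. There $|\sin\gamma|,|\cos\gamma|\le e^{y_0^2/2}$ and $|\cos2\gamma|\le e^{2y_0^2}$. Since $s+4\lambda\le4\Delta$ and $4^{-J}\le\ell/\Delta$,

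$$|g_\pm|\le e^{2\Delta y_0^2}\le e^{9\pi^2\ell/512}\le2^{\ell/3}.$$

On every interval, therefore, $e_r\le2^{1+\ell/3-r}\le\varepsilon/32$. ∎

By Hoeffding's inequality, $O(\varepsilon^{-2}\log(Q/\delta))$ shots per query make all $Q$ answers valid with probability $1-\delta$. For fixed $\varepsilon$ and $\delta$, the total is $O(\log\Delta\,\log\log\Delta)$ shots.

On dense graphs, the gain over a random cut is a more demanding measure than the cut fraction.

**Corollary 1.** For $0<\delta<1$, $O(\log\Delta\,\log(\Delta/\delta))$ queries of tolerance $\delta/(264\Delta)$ give $f_G(\hat\theta)-\frac12\ge(1-\delta)(\max f_G-\frac12)$.

*Proof.* Take $\gamma=\arcsin\Delta^{-1/2}$, $a=\sin\gamma\cos^{\Delta-1}\gamma$ and $\tan2\beta=a$. By (1),

$$f_G-\tfrac12\ge\frac{a^2}{2(1+a^2)}\ge\frac1{4e\Delta}\ge\frac1{11\Delta}.$$

Apply Theorem 1 with $\varepsilon=\delta/(11\Delta)$. ∎

### B. No Optimizer Does Better

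**Theorem 2.** Fix $0<\kappa\le1/24$. There is $\varepsilon_0>0$ such that for all $\varepsilon\le\varepsilon_0$ and all $\Delta\ge2$,

$$Q_1(\Delta,\varepsilon,\kappa\varepsilon)=\Theta\big(\ell\log(1+\Delta/\ell)\big).$$

The constants depend only on $\kappa$.

*Proof.* Theorem 1 is the upper bound. For the lower bound, we hide a narrow peak in a landscape that has many competing near-optimal points. All mixtures are realized with error at most $\varepsilon^2$.

At least one query is needed. Indeed, four disjoint edges have landscape $\frac12+\frac12\sin4\beta\sin\gamma$, while a 4-cycle with four isolated vertices has $\frac12+\frac14\sin4\beta\sin2\gamma$. Their $\varepsilon$-optimal sets are disjoint for small $\varepsilon$. This settles bounded $\Delta$, so assume that $\Delta$ is large. It also turns the conclusion of Lemma 1 into $Q\ge1/(4\zeta)$.

*The peak.* Let $D=\lfloor\min\{(\Delta-1)/2,\ \varepsilon^{-1/8}\}\rfloor$. In this proof, $r$ is the largest odd integer at most $\min\{D,\ell\}/10$. We may assume that $r$ exceeds any given constant. With $T_r$ the Chebyshev polynomial, define the polynomial

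$$P_v(u)=\pm\frac{T_r(u-v)}{r(u-v)},\qquad\text{with the sign chosen so that }P_v(v)=1 .$$

Write $\|\cdot\|_1$ for the sum of the absolute values of the coefficients. The Chebyshev recurrence gives $\|T_r\|_1\le(1+\sqrt2)^r$. So for $u,v\in[0,1]$,

$$|P_v(u)|\le\frac1{r|u-v|},\qquad\|P_v\|_1\le5^r\le\varepsilon^{-1/4}.\tag{4}$$

Choose $v$ uniformly among $v_i=(1+i/r)/512$, $1\le i\le r$. Independently, choose $k$ uniformly among $L$ consecutive powers of two, specified below. For any fixed $u\in[0,1]$ and constant $c>0$,

$$\Pr[\,|P_v(u^k)|>c\,]=O\big(1/(rL)\big).\tag{5}$$

To see this, note that the event forces $|u^k-v|<1/(cr)\le2^{-10}$, and hence $u^k\in[2^{-10},2^{-7}]$. At most one $k$ qualifies, and for that $k$ only $O(1)$ values of $v$ do.

In each case below we verify Lemma 1 with $\zeta=O(1/(rL))$ and $rL=\Omega(\ell\log(1+\Delta/\ell))$.

**Case 1: $\Delta<\varepsilon^{-32}$.** We first construct a polynomial $q$ of degree $D$, with coefficients in $[1/(4D+2),\,2]$ and $q(1)\ge1$, such that

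$$\sqrt{1-u}\,q(u)\le1\ \text{ on }[0,1],\qquad\sqrt{1-u}\,q(u)\ge1-\varepsilon\ \text{ at every }u=v^{1/k}.\tag{6}$$

Write $(1-u)^{-1/2}=\sum_jb_ju^j$. The coefficients $b_j=\binom{2j}j4^{-j}$ decrease and lie in $[1/(2j+1),1]$. Let $q_0$ be the truncation at degree $D$, and let $R$ be the remainder.

*Suppose $D\ge\ell$.* Take $q=q_0$, and let $k$ range over the powers of two in $[1,D/\ell]$. Since the $b_j$ decrease, $0\le\sqrt{1-u}\,R(u)\le u^D$. At $u=v^{1/k}$ this is at most $v^\ell\le\varepsilon$, which proves (6). Here $r=\Theta(\ell)$ and $L=1+\lfloor\log_2(D/\ell)\rfloor$. Either $\Delta\le4D$, or $D=\lfloor\varepsilon^{-1/8}\rfloor$ and $L=\Omega(\ell)=\Omega(\log\Delta)$. In both situations $L=\Omega(\log(1+\Delta/\ell))$.

*Suppose $D<\ell$.* Then $r=\Theta(\Delta)$, so it is enough to take $k=L=1$. Let $H$ be the Hermite interpolant of $R$, of degree below $2r$, with double nodes at $v_1,\dots,v_r$. Put $q=q_0+H$. For $u\in[0,1)$, the remainder formula gives some $\xi\in[0,1)$ with

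$$R(u)-H(u)=\frac{R^{(2r)}(\xi)}{(2r)!}\prod_i(u-v_i)^2\ge0 .$$

This proves (6). The nodes are at most $2^{-8}$, so every divided difference of $R$ of order $i<2r\le D/5$ lies between 0 and

$$\sum_{j>D}\binom ji2^{-8(j-i)}\le\sum_{j>D}2^{-5j}\le2^{-5D}.$$

Newton's formula gives $\|H\|_1\le2^{2r-5D}\le1/(4D+2)$. The required bounds on the coefficients of $q$ follow.

*The graphs.* Put $u=\cos^2\gamma$. For $0\le j\le D$, the graph $K_{2j+1,2j+1}$ has degree at most $\Delta$ and landscape $\frac12+\frac12\sin4\beta\sqrt{1-u}\,u^j$. Give it weight equal to the coefficient of $u^j$ in

$$\frac{q(u)}{q(1)}+2^{13}\varepsilon\sqrt k\;u^k(1-u^k)P_v(u^k).$$

The second term has degree $k(r+1)\le D$ and vanishes at $u=1$. By (4) its coefficients are $O(\varepsilon^{11/16})$, while those of the first term are $\Omega(D^{-2})=\Omega(\varepsilon^{1/4})$. So the weights are positive and sum to 1.

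Let $f_0=\frac12+\sin4\beta\sqrt{1-u}\,q(u)/(2q(1))$. The mixture satisfies

$$f_G-f_0=2^{12}\varepsilon\sin4\beta\cdot\big[\sqrt{k(1-u)}\,u^k(1-u^k)\big]\,P_v(u^k)+O(\varepsilon^2).$$

The bracket is at most 1 because $u^k\le e^{-k(1-u)}$. Thus (5) with $c=2^{-13}\kappa$ gives (a).

At $u^k=v$ we have $k(1-u)\ge1-v$, so the bracket is at least $v(1-v)^{3/2}\ge2^{-10}$. At this point, with $\beta=\pi/8$, (6) gives $f_G\ge\sup f_0+3\varepsilon$. This is (b).

**Case 2: $\Delta\ge\varepsilon^{-32}$.** Degree parity is known to affect QAOA landscapes [16]. We use it to encode the peak.

Let $S=\lfloor\Delta^{1/8}\rfloor$ and $x=|\cos\gamma|$. Write $\approx$ for equality up to $O(S^{-1/2}+\varepsilon^2)=O(\varepsilon^2)$, uniformly in the angles. An edge with $d_u,d_v\ge S$ and $s\ge S/2$ is cut with probability

$$\approx\tfrac12-\tfrac\sigma4\sin^22\beta\,(x^s-x^{s+4\lambda}),\qquad\sigma=\begin{cases}1,&\gamma\le\pi/2,\\(-1)^s,&\gamma>\pi/2.\end{cases}\tag{7}$$

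To check (7), first note that $|\sin\gamma\cos^{d-1}\gamma|\le d^{-1/2}$. If $x^2<1/2$, then $x^s$ is exponentially small. Otherwise $\cos2\gamma=x^4-(1-x^2)^2\ge0$, so

$$0\le x^s(x^{4\lambda}-\cos^\lambda2\gamma)\le x^s\lambda x^{4\lambda-4}(1-x^2)^2\le x^s(1-x^2)\le2/s .$$

Changing either exponent in (7) by $O(1)$ also costs only $O(1/S)$. We use two kinds of blocks.

*Clique blocks.* Let $\alpha\ge S$ and $S\alpha\le\alpha'\le\Delta$. Take a clique on $N=2\lfloor(\alpha'-\alpha)/8\rfloor$ vertices. Attach $\lfloor\alpha/2\rfloor$ leaves to every vertex, and one more leaf to half of the vertices. Call this graph $\Lambda(\alpha,\alpha')$. Its degrees are at most $\Delta$, and its leaf edges form a fraction $O(1/S)$ of all edges. On clique edges, $s=\alpha+O(1)$ and $s+4\lambda=\alpha'+O(1)$. The average of $(-1)^s$ over them is $-1/(N-1)\approx0$.

*Tripartite blocks.* Every edge of $K_{j,j,j}$ has $s=2j-2$ and $s+4\lambda=6j-2$. Attaching one leaf to each vertex of one part changes the average of $(-1)^s$ over these edges from $1$ to $-1/3$. Mixing the two graphs realizes any average $\chi\in[-1/3,1/3]$.

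For $S^2\le j\le S^6$, let $M(j,\chi)$ be the equal mixture of $\Lambda(S,2j)$, this tripartite block, and $\Lambda(6j,\Delta)$. For $\gamma\le\pi/2$ the three contributions telescope, which erases the dependence on $j$:

$$f_{M(j,\chi)}\approx\tfrac12-\tfrac1{12}\sin^22\beta\cdot\begin{cases}x^S-x^\Delta,&\gamma\le\pi/2,\\ \chi\,(x^{2j}-x^{6j}),&\gamma>\pi/2.\end{cases}$$

Let $f_0$ be the right side with $\chi=0$. Then $\sup f_0=\frac12$.

Let $k$ range over the powers of two in $[S^2,S^5]$, so that $rL=\Theta(\ell\log\Delta)$. Write $P_v(u)=\sum_ic_iu^i$. Let $G$ be the equal mixture of $M(ik,\,-60\varepsilon rc_i)$ for $1\le i\le r$. These blocks are admissible, since $r\le S$ and $60\varepsilon r|c_i|\le1/3$ by (4).

Then $f_G\approx f_0$ for $\gamma\le\pi/2$. For $\gamma>\pi/2$,

$$f_G\approx\tfrac12+5\varepsilon\sin^22\beta\,\big[P_v(x^{2k})-P_v(x^{6k})\big].$$

Applying (5) to $u=x^2$ and $u=x^6$ with $c=\kappa/20$ gives (a). At $x^{2k}=v$, the bracket is $1-O(1/r)$ by (4), and taking $\beta=\pi/4$ gives (b). ∎

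### C. From Two Layers On, the Cost Is Polynomial

**Theorem 3.** For every $p\ge2$ there are $\varepsilon_p,c_p>0$ such that, for all $0<\tau\le\varepsilon_p$,

$$Q_p(\Delta,\varepsilon_p,\tau)\ge c_p\,\tau\sqrt\Delta-1 .$$

The bound holds even if the graph is promised to be a forest.

Take a path $v_0v_1\cdots v_p$. Attach one leaf to each of $v_1,\dots,v_{p-1}$, and attach $2k+2$ leaves to the hub $v_0$. Call this tree $\Gamma_k$, and note that all its degrees are odd. Fix a leaf $w$ of the hub. Let $h_k(\theta)$ be the probability that the edge $v_0w$ is *not* cut.

Lemmas 2 and 3 show that no angles make $h_k$ small on average over $k$. Lemma 4 shows that suitable angles make it small for selected $k$.

**Lemma 2.** $\eta:=\min_\theta h_0(\theta)>0$.

*Proof.* By compactness it suffices to exclude $h_0=0$. Suppose a QAOA circuit $U$ on $\Gamma_0$ achieves this, and let its depth $t\le p$ be minimal. Then $t\ge1$.

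If $\sin2\beta_j=0$, that mixer is proportional to $I$ or $X^{\otimes n}$. It commutes with all layers and fixes the input up to a phase, so it can be deleted.

If $\sin\gamma_j=0$, that cost layer is $I$ or $\prod_vZ_v^{d_v}=Z^{\otimes n}$. It can be moved to the end of the circuit and deleted, possibly after negating the later mixer angles.

After either deletion, two adjacent layers merge, or an initial mixer or final cost layer becomes irrelevant. Minimality therefore gives $\sin\gamma_j\sin2\beta_j\ne0$ for all $j$.

Root the tree at $v_0$. We claim that conjugating $Z_{v_0}$ by the last $i$ layers gives

$$A_i+a_iW_iZ_{v_i},$$

where $a_i\ne0$, $W_i$ is unitary, and $A_i,W_i$ act trivially on the subtree rooted at $v_i$. This holds for $i=0$.

For the inductive step, the mixer preserves the stated properties of $A_i,W_i$ and sends $Z_{v_i}$ to $\cos2\beta\,Z_{v_i}+\sin2\beta\,Y_{v_i}$. The gate on $v_iv_{i+1}$ affects only $Y_{v_i}$, sending it to $\cos\gamma\,Y_{v_i}\pm\sin\gamma\,X_{v_i}Z_{v_{i+1}}$. Cost gates inside the subtree of $v_{i+1}$ commute with the result, and the remaining cost gates do not touch that subtree. The claim follows with $a_{i+1}=\pm a_i\sin2\beta\sin\gamma$.

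Hence $U^\dagger Z_{v_0}U|+\rangle^{\otimes n}$ has a component of norm $|a_t|>0$ in which $v_t$ is in state $|-\rangle$. The vector $U^\dagger Z_wU|+\rangle^{\otimes n}$ has no such component, because $v_t$ is at distance $t+1$ from $w$. So $(Z_{v_0}+Z_w)U|+\rangle^{\otimes n}\ne0$, which contradicts $h_0=0$. ∎

**Lemma 3.** Let $N=2^p$. For each $\theta$, the sequence $h_k(\theta)$ is a sum of $N^2$ terms $a\rho^k$, where $a,\rho$ do not depend on $k$ and $|a|,|\rho|\le1$. Moreover, for $K\ge N$,

$$\frac1K\sum_{k=1}^Kh_k(\theta)\ge\mu:=\frac{\eta}{2N^24^N}.$$

*Proof.* Expand the circuit over the values $z\in\{\pm1\}^p$ of $Z_{v_0}$ at the cost layers. Given $z$, each of the $k$ added pairs of leaves evolves independently to the same unit vector $\varphi_z$. Projecting onto the event that $v_0w$ is uncut gives

$$h_k=\|E_k\|^2,\qquad E_k=\sum_ze_z\otimes\varphi_z^{\otimes k},$$

where the vectors $e_z$ on $\Gamma_0$ have norm at most 1 and do not depend on $k$. Expanding the norm proves the first claim, with $\rho=\langle\varphi_{z'}|\varphi_z\rangle$.

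For the second claim we use an annihilating product, as in Prony's method. For every $z$ and $t\ge1$ we have $\prod_{z'}(1-\langle\varphi_{z'}|\varphi_z\rangle^t)=0$. Expand this product, multiply by $e_z$ and sum over $z$:

$$E_0=\sum_{\emptyset\ne A\subseteq\{\pm1\}^p}(-1)^{|A|+1}\Big(I\otimes\bigotimes_{z'\in A}\langle\varphi_{z'}|^{\otimes t}\Big)E_{|A|t}.$$

Thus $\|E_0\|\le\sum_{j=1}^N\binom Nj\|E_{jt}\|$. By Cauchy–Schwarz and Lemma 2, $\eta\le4^N\sum_{j=1}^Nh_{jt}$. Sum this over $1\le t\le K/N$. There are at least $K/(2N)$ such $t$, and each $h_k$ occurs at most $N$ times. ∎

The next lemma uses the hub's degree to imitate the separate hub and leaf mixers with which multi-angle QAOA solves stars [17].

**Lemma 4.** Let $\theta_\omega$ have $\gamma_1=\pi/2$, $\gamma_2=\omega/\sqrt2$, $\beta_1=\beta_2=\pi/8$, and all later angles zero. For $k\ge1$ and $\omega\ge0$,

$$h_k(\theta_\omega)\le1+\cos k\omega+O_p(k\omega^2).$$

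*Proof.* Split the state by the value $z=\pm1$ of $Z_{v_0}$ in the first cost layer, and write $|z\rangle$ for the corresponding eigenvector. After the first mixer, the hub is in state $e^{-i\pi X/8}|z\rangle$. Each of its leaves is in a state $\xi_z$ with $\langle Z\rangle=-z/\sqrt2$ and $e^{-i\pi X/8}\xi_z\propto|{-z}\rangle$.

In this branch, the sum $\Sigma$ of $Z$ over the hub's leaves has mean $-z\sqrt2(k+1)$ and variance $k+1$. Up to a global phase, the second cost layer is $e^{i\gamma_2Z_{v_0}\Sigma/2}$ times $2p-1$ gates, each within $\gamma_2/2$ of the identity. Replacing this layer by $e^{-izk\omega Z_{v_0}/2}$ therefore changes the state by $O_p(\omega\sqrt k)$ in norm.

After this replacement and the second mixer, the leaves are in state $|{-z}\rangle$, so the two branches are orthogonal. Since $e^{-i\pi X/8}Ze^{-i\pi X/8}=Z$, the hub ends in $|{-z}\rangle$ with amplitude $\cos(k\omega/2)\langle-z|e^{-i\pi X/4}|z\rangle$. Hence $\sqrt{h_k}\le|\cos(k\omega/2)|+O_p(\omega\sqrt k)$. Squaring and using $(a+b)^2\le2a^2+2b^2$ finishes the proof. ∎

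*Proof of Theorem 3.* Put $\varepsilon_p=\mu/4$ and $K=\lfloor(\Delta-3)/2\rfloor$. By taking $c_p$ small, we may assume that $\tau\sqrt K$ exceeds a large constant depending on $p$. Let

$$f_0=1-\frac1K\sum_{k=1}^Kh_k .$$

Lemma 3 gives $\sup f_0\le1-\mu$.

Let $D=\lceil8/\mu\rceil$ and $W(\phi)=F_D(\phi-\pi)\ge0$. Draw $\omega$ uniformly from $[0,c/\sqrt K]$. Here $c=c(p)\le1$ is small enough that the error term of Lemma 4 is at most $\mu/8$ for $k\le K$. Let $G$ be the mixture of $\Gamma_1,\dots,\Gamma_K$ with weights $w_k\propto W(k\omega)$, realized within $\tau/8$. It is a forest of maximum degree at most $\Delta$.

Let $R=C_p/\tau$ with $C_p$ large. For $|\rho|\le1$, call $\omega$ *good for* $\rho$ if $|1-\rho e^{ij\omega}|\ge R/K$ for all $1\le|j|\le D$. The bad values in $[0,1]$ have measure $O_p(R/K)$. So, for a fixed $\rho$, $\omega$ is bad with probability $O_p(1/(\tau\sqrt K))$. If $\omega$ is good, summing a geometric series gives

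$$\Big|\frac1K\sum_{k=1}^K(\rho e^{ij\omega})^k\Big|\le\frac2R\qquad(1\le|j|\le D).\tag{8}$$

Suppose $\omega$ is good for $\rho=1$, which has probability at least $5/6$. The functions $W(\phi)$ and $W(\phi)(1+\cos\phi)$ have degree at most $D$, and their constant terms are $1$ and $1/D$. By (8),

$$\frac1K\sum_kW(k\omega)=1+O_p(1/R),\qquad\sum_kw_k(1+\cos k\omega)=\frac1D+O_p(1/R).$$

In particular, $w_k=O_p(1/K)$. By symmetry among the hub's leaves, $|f_{\Gamma_k}-(1-h_k)|\le p/k$. So $f_G$ is within $\tau/8+O_p(\log K/K)\le\tau/4$ of $1-\sum_kw_kh_k$. Lemma 4 now gives

$$f_G(\theta_\omega)\ge1-\mu/4-\tau/2>\sup f_0+\tau+\varepsilon_p .$$

This is condition (b) of Lemma 1.

Now fix $\theta$, and suppose $\omega$ is also good for the $N^2$ numbers $\rho$ of Lemma 3. Expanding $W$ and using (8) gives

$$\sum_kw_kh_k(\theta)=\frac1K\sum_kh_k(\theta)+O_p(1/R).$$

Hence $|f_G(\theta)-f_0(\theta)|\le\tau$. So condition (a) holds with $\zeta=O_p(1/(\tau\sqrt K))$, and Lemma 1 completes the proof. ∎

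## V. Discussion

**Small graphs.** The constants of Theorem 1 are not tuned for the sizes tested in [3]. With exact energies, plain interpolation in the spirit of [7], [8] is enough at those sizes. By (1),

$$f_G=\tfrac12+\sin4\beta\,\sin\gamma\;a(\cos\gamma)-\sin^22\beta\,\sin^2\gamma\;b(\cos\gamma)$$

for polynomials with $\deg a\le\Delta-1$ and $\deg b\le2\Delta-4$. At distinct $\gamma\in(0,\pi)$, $2\Delta-3$ values with $\beta=\pi/4$ determine $b$. Then $\Delta$ values with $\beta=\pi/8$ determine $a$. So $3\Delta-3\le3n-6$ exact evaluations determine the global optimum.

| $n$ | 10 | 11 | 12 | 13 |
|---|---|---|---|---|
| QK-LSTM: average iterations to convergence, reported in [3] | 48 | 45 | 41 | 35 |
| Exact evaluations sufficient for the global optimum of every graph | 24 | 27 | 30 | 33 |

**Transferability.** Suppose a fixed list contains $\varepsilon/2$-optimal angles for every graph of degree at most $\Delta$. Querying each entry with tolerance at most $\varepsilon/4$ and keeping the best gives $\varepsilon$-optimal angles. The list is therefore at least as long as our lower bounds. At small constant $\varepsilon$, this means $\Omega(\log\Delta)$ entries at depth one and $\Omega(\sqrt\Delta)$ at larger depth. The single transferable pair observed in [3] cannot extend to all graphs.

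**Scope.** The lower bounds are worst-case statements. They use disconnected graphs of size polynomial in $\Delta$ and $1/\tau$, and they allow arbitrary errors within the tolerance. They do not rule out gains from learning on a particular distribution of graphs.

They also do not cover optimizers that read individual shots or the graph itself, such as [4], [6]. At depth one, an optimizer that reads the graph can evaluate (1) classically. Theorem 3 is unconditional and concerns constant accuracy, so it differs from the #P-hardness of exact energy evaluation for $p\ge2$ [18].

## VI. Conclusion and Future Work

For single-layer QAOA on unweighted Max-Cut, $\Theta(\ell\log(1+\Delta/\ell))$ energy estimates are necessary and sufficient to find $\varepsilon$-optimal angles. A fixed sampling pattern attains this count, so training and adaptivity can improve the worst case by at most a constant factor. A second layer raises the cost at constant accuracy from $\Theta(\log\Delta)$ to $\Omega(\sqrt\Delta)$.

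We have not determined the exact exponent of $\Delta$ for $p\ge2$, or whether it grows with $p$. Our constant $\varepsilon_p$ comes from a compactness argument and decays rapidly with $p$, so a depth-independent constant would be of interest. It also remains to find the optimal total number of shots and to treat weighted graphs.

## References

[1] E. Farhi, J. Goldstone and S. Gutmann, "A quantum approximate optimization algorithm," arXiv:1411.4028.

[2] G. Verdon et al., "Learning to learn with quantum neural networks via classical neural networks," arXiv:1907.05415.

[3] Y.-C. Lin, Y.-C. Hsu and S. Y.-C. Chen, "Meta-learning for quantum optimization via quantum sequence model," arXiv:2512.05058.

[4] K. X. Nguyen and I. Safro, "Graph-conditioned meta-optimizer for QAOA parameter generation on multiple problem classes," arXiv:2604.25275.

[5] K.-C. Chen et al., "Transformers as intrinsic optimizers for quantum approximate optimization algorithm," arXiv:2609.19392.

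[6] M. Huynh, "Query-efficient quantum approximate optimization via graph-conditioned trust regions," arXiv:2604.24803.

[7] E. Fontana, I. Rungger, R. Duncan and C. Cîrstoiu, "Efficient recovery of variational quantum algorithms landscapes using classical signal processing," arXiv:2208.05958.

[8] V. Vijendran, D. E. Koh, E. Bae, H. Kwon, P. K. Lam and S. M. Assad, "Near-optimal parameter tuning of level-1 QAOA for Ising models," arXiv:2501.16419.

[9] I. Sakos, A. Varvitsiotis, G. Korpas and W. Lin, "Global optimization for parametrized quantum circuits," arXiv:2603.21757.

[10] A. Harrow and J. Napp, "Low-depth gradient measurements can improve convergence in variational hybrid quantum-classical algorithms," arXiv:1901.05374.

[11] E. R. Anschuetz and B. T. Kiani, "Beyond barren plateaus: Quantum variational algorithms are swamped with traps," arXiv:2205.05786.

[12] M. Kearns, "Efficient noise-tolerant learning from statistical queries," *J. ACM* 45, 983–1006 (1998).

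[13] Z. Wang, S. Hadfield, Z. Jiang and E. G. Rieffel, "Quantum approximate optimization algorithm for MaxCut: A fermionic view," *Phys. Rev. A* 97, 022304 (2018).

[14] V. Rokhlin, "A fast algorithm for the discrete Laplace transformation," *J. Complexity* 4, 12–32 (1988).

[15] L. N. Trefethen, *Approximation Theory and Approximation Practice*, SIAM, 2013.

[16] A. Galda, X. Liu, D. Lykov, Y. Alexeev and I. Safro, "Transferability of optimal QAOA parameters between random graphs," arXiv:2106.07531.

[17] R. Herrman, P. C. Lotshaw, J. Ostrowski, T. S. Humble and G. Siopsis, "Multi-angle quantum approximate optimization algorithm," arXiv:2109.11455.

[18] S. Hadfield, "Evaluating QAOA expectation values can be as hard as counting optimal solutions," arXiv:2608.11385.
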